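\documentclass[prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal R}
\newcommand{\pv}{\,\mathrm{p.v.}\!\!}
\newcommand{\od}{\mathrm{od}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{The Integrable Semi-Relativistic Schr\"odinger Equation\\ and a Nonlinear d'Alembert Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable semi-relativistic nonlinear Schr\"odinger (NLS) equation of Parwani and Pashaev has so far been a formal power series in $1/c^2$. We first sum the series and obtain a closed equation with an exact linear problem. Next we solve its Cauchy problem by a nonlinear analogue of d'Alembert's formula. This yields global solutions in $H^s$ for every $s>-1/2$, depending analytically on the data. The range is optimal, and larger than for the cubic NLS equation, where analytic dependence ends at $s=0$. The result covers all defocusing data and an open dense set of focusing data, which cannot be enlarged and contains all data with $\int|\psi|^2dx<2mc$. Finally, we bound solutions outside the light cone for all time and justify the nonrelativistic limit.
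\end{abstract}

\maketitle

\section{Introduction}

An integrable equation seldom comes alone. The cubic NLS equation
\begin{equation}
i\psi_t+\psi_{xx}+2\epsilon|\psi|^2\psi=0 ,
\end{equation}
which is focusing for $\epsilon=1$ and defocusing for $\epsilon=-1$, is the second member of the hierarchy $i\sigma_3\Psi_{t_n}=\R^n\Psi$ \cite{ZS,AKNS}. Here $\Psi=(\psi,\bar\psi)^T$, and the recursion operator is
\begin{equation}
\R\begin{pmatrix}u\\ v\end{pmatrix}=i\sigma_3\begin{pmatrix}u_x+2\epsilon\psi\int_{-\infty}^x(\bar\psi u-\psi v)\\[2pt] v_x-2\epsilon\bar\psi\int_{-\infty}^x(\bar\psi u-\psi v)\end{pmatrix}.
\end{equation}
Parwani and Pashaev \cite{PP} extracted from this hierarchy a sequence of higher Fisher information measures, and noticed that the relativistic energy combines them in one expression. This led them to the equation (with $\hbar=1$)
\begin{equation}
i\sigma_3\Psi_t=\sqrt{m^2c^4+c^2\R^2}\;\Psi . \label{PP}
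\end{equation}

The square root in (\ref{PP}) was understood as a formal series, every truncation of which is integrable. A formal linear problem was later given in Ref.~\cite{Pashaev}, and the construction was carried over to the Kaup--Newell hierarchy in Ref.~\cite{PL}. However, the series diverges even in the linear approximation once the momenta exceed $mc$. Other non-polynomial functions of $\R$ have been defined for decaying fields through squared eigenfunction expansions \cite{ABC}, but we know of no existence theorem for (\ref{PP}).

Much more is known for the polynomial flows \cite{Adams,Kotani}. The cubic NLS equation is globally well-posed in $L^2$ \cite{Tsutsumi}, and Harrop-Griffiths, Killip and Vi\c san \cite{HKV} extended its flow continuously to $H^s$ for all $s>-1/2$, the limit set by scaling. For $s<0$ that flow is not uniformly continuous on bounded sets \cite{KPV,CCT}, and solutions are obtained by a method which gives continuity only.

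In this paper we give (\ref{PP}) an exact meaning and show that it behaves better than its nonrelativistic limit. Our main result is that \emph{it has global solutions in $H^s$ for every $s>-1/2$, and these depend real-analytically on the data}. In the focusing case one must exclude data with a Zakharov--Shabat eigenvalue on the branch cut of the square root. Both restrictions are shown to be necessary.

The proof expresses the solution at $(x,t)$ through the initial transfer matrix between $x-t$ and $x+t$. Nonlinear d'Alembert formulas go back to Krichever's work on the chiral field and sine-Gordon equations \cite{Krichever}. Factorization problems built from Weyl functions have recently been used for the polynomial NLS flows \cite{Kotani}. We also borrow the diagonal Green function from Ref.~\cite{HKV} and the low-regularity conservation laws from Refs.~\cite{KVZ,KT}. What is new here is a factorization along the line carrying the branch cut, where the jump matrix is close to the identity even for rough data.

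In the next section we compute the resolvent of $\R$, and in Sect.~3 we use it to sum the series. Section 4 contains the linear problem and the conservation laws. The d'Alembert formula is derived in Sect.~5 and applied to rough data in Sect.~6. In Sect.~7 we study solitons and the excluded data, and in Sect.~8 the light cone and the limit $c\to\infty$. A summary is given in Sect.~9, while the appendix supplies the estimates for the spectral problem.

\section{The Resolvent of the Recursion Operator}

We write $\mu=mc$ and $\omega(\xi)=\sqrt{\mu^2+\xi^2}$, and take $ct$ as the time variable until the end of Sect.~8. The norm of $H^\nu(\mathbb R)$ is $\|\cdot\|_\nu$, and ``smooth'' means belonging to every $H^k$. The off-diagonal part of a matrix $A$ is $A^\od$. It is useful to treat $q=\psi$ and $r=\epsilon\bar\psi$ as independent. We call the pair $p=(q,r)$ real if $r=\epsilon\bar q$, and then identify it with $\psi$.

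Consider the Zakharov--Shabat problem
\begin{equation}
\Phi_x=U(z)\Phi,\qquad U(z)=\frac z2\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-r&0\end{pmatrix}, \label{ZS}
\end{equation}
whose transfer matrix is defined by $\Phi(x_1)=T(x_1,x_2;z)\Phi(x_2)$. For $\re z>0$ the Jost solutions are fixed by $e^{-zx/2}f_1\to(1,0)^T$ as $x\to-\infty$ and $e^{zx/2}f_2\to(0,1)^T$ as $x\to+\infty$. For $\re z<0$ the two ends are interchanged. Put $a(z)=\det(f_1,f_2)$ and, where $a\ne0$,
\begin{equation}
M(x;z)=(f_1,f_2)\,\sigma_3\,(f_1,f_2)^{-1}=\begin{pmatrix}\gamma&2g\\-2h&-\gamma\end{pmatrix}.
\end{equation}
Changing the sign of $z$ amounts to exchanging $q$ and $r$. For real $p$ this gives $a(-\bar z)=\overline{a(z)}$ and $g(-\bar z)=-\epsilon\overline{h(z)}$.

The matrix $M$ tends to $\sigma_3$ as $|x|\to\infty$ and obeys $M_x=[U,M]$, that is,
\begin{equation}
g_x=zg-q\gamma,\qquad h_x=-zh+r\gamma,\qquad \gamma_x=2(rg-qh). \label{ghg}
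\end{equation}
Integrating the last equation and inserting it in the first two, we find
\begin{equation}
(z+i\R)\begin{pmatrix}g\\ \epsilon h\end{pmatrix}=\Psi . \label{resolvent}
\end{equation}
Thus $g$ and $h$ give the resolvent of $\R$ applied to $\Psi$.

For large $z$ it is convenient to use the solutions of the Riccati equations
\begin{equation}
\alpha=(z-\partial_x)^{-1}(q+r\alpha^2),\qquad \beta=(z+\partial_x)^{-1}(r+q\beta^2). \label{riccati}
\end{equation}
With $P=\left(\begin{smallmatrix}1&-\alpha\\-\beta&1\end{smallmatrix}\right)$ one has $UP-P_x=P\,\mathrm{diag}(z/2-q\beta,\,-z/2+r\alpha)$. Hence
\begin{equation}
T(x_1,x_2;z)=P(x_1)\,e^{z(x_1-x_2)\sigma_3/2+D(x_1,x_2)}\,P(x_2)^{-1},\qquad
D(x_1,x_2)=\int_{x_2}^{x_1}\mathrm{diag}(-q\beta,\,r\alpha)\,dx , \label{TP}
\end{equation}
and $M=P\sigma_3P^{-1}$, so that $g=\alpha/(1-\alpha\beta)$, $h=\beta/(1-\alpha\beta)$ and $\gamma-1=2\alpha\beta/(1-\alpha\beta)$. Also $\ln a=-\int q\beta\,dx$ for $\re z>0$.

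Now fix $-1/2<s<0$ and put $\theta=s+1/2$. The scaling $\psi\to\lambda\psi(\lambda x,\lambda t)$ replaces $z,\mu$ by $\lambda z,\lambda\mu$. For $\lambda<1$ it reduces $\|\psi\|_s$ at least by the factor $\lambda^\theta$. Without loss of generality we may therefore suppose that
\[
0<\mu\le1,\qquad \|p\|_s<2\delta ,
\]
where $\delta$ is a small number depending only on $s$. Let $\Sigma$ be the region $|\re z|\ge|z|/2$, $|z|\ge1/2$. In the appendix we extend the above objects to $p\in H^s$, holomorphically in $z$ and $p$, and prove the following three facts.

(i) For $z\in\Sigma$, with constants depending only on $s$,
\begin{equation}
\|\alpha\|_\infty\le C|z|^{-\theta}\|p\|_s,\qquad
\|\alpha-(z-\partial_x)^{-1}q\|_0\le C|z|^{-1-s-2\theta}\|p\|_s^3,\qquad
|D|\le C|z|^{-2\theta}\|p\|_s^2 . \label{E1}
\end{equation}
The first two bounds hold for $g$ in place of $\alpha$, and their analogues hold for $\beta$ and $h$. For real $y\ge1$,
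\begin{equation}
\ln a(y)=-\int q\,(y+\partial_x)^{-1}r\,dx+O\big(y^{-4\theta}\|p\|_s^4\big). \label{loga}
\end{equation}

(ii) For $|z|\le4$ and $|t|\le1$, the matrix $T(x+t,x-t;z)-I$ is $O(\|p\|_s+|t|)$ uniformly in $x$, and so is the $L^2$ norm of its off-diagonal part. If also $|\re z|\ge\mu/2$, then $|a|+\|aM\|_\infty+\|aM^\od\|_0\le C_\mu$.

(iii) If $p$ lies in a bounded set of $H^k$, $k\ge1$, then $\|\gamma-1\|_k=O(|z|^{-2})$ for large $z\in\Sigma$. For real $p$ in a bounded set of $H^{k+n}$,
\begin{equation}
\begin{pmatrix}g\\ \epsilon h\end{pmatrix}=\sum_{j=0}^{n-1}\frac{(-i\R)^j\Psi}{z^{j+1}}+O(|z|^{-n-1})\quad\text{in }H^k . \label{expand}
\end{equation}

\section{Exact Form of the Semi-Relativistic Equation}

Let $w(y)=\mathrm{sgn}(y)\sqrt{y^2-\mu^2}$ for real $|y|\ge\mu$, and $w(y)=0$ for $|y|<\mu$. The function $\Omega(z)=i\sqrt{\mu^2-z^2}$, with the principal root, is analytic off the cuts $|y|\ge\mu$. Its boundary values there from above and below are $\pm w$. Comparing jumps and decay at infinity gives
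\begin{equation}
\frac1{2\pi i}\int\frac{y-w(y)}{y-z}\,dy=\frac{\pm z-\Omega(z)}2,\qquad \pm\im z>0 . \label{plemelj}
\end{equation}
Equivalently, for all $z$ off the cuts,
\begin{equation}
\sqrt{\mu^2-z^2}=\frac1\pi\pv\int\Big(1-\frac{w(y)}{y-z}\Big)dy , \label{root}
\end{equation}
where the principal value is taken at infinity. Replacing $z$ by $-i\R$ and using (\ref{resolvent}), we arrive at the equation to be studied:
\begin{equation}
iq_t=\frac1\pi\pv\int\big[q-w(y)g(y)\big]dy,\qquad
-ir_t=\frac1\pi\pv\int\big[r-w(y)h(y)\big]dy . \label{main}
\end{equation}
For real $p$ the second equation follows from the first. Since $g=(y-\partial_x)^{-1}(q\gamma)$, the first may be written as
\begin{equation}
iq_t=\sqrt{\mu^2-\partial_x^2}\;q+F(p),\qquad
F(p)=-\frac1\pi\int w(y)\,(y-\partial_x)^{-1}\big[q\,(\gamma(y)-1)\big]dy . \label{F}
\end{equation}
This requires $M$ to exist on the cuts. We call $\psi$ \emph{admissible} if $a(y)\ne0$ for all real $y\ge\mu$. Since $a(y)\to1$ locally uniformly in $\psi$ as $y\to\infty$, the admissible data form an open subset $\mathcal O^s$ of $H^s$.

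To compare (\ref{main}) with (\ref{PP}), insert (\ref{expand}) with $n=2l+2$. The terms with odd $j$ drop out because $w$ is odd. Those with even $j$ carry the same integrals as the Taylor coefficients of (\ref{root}). So for $\psi\in H^{k+2l+2}$ and $\mu\to\infty$, the right side of the first equation in (\ref{main}) is the first component of
\begin{equation}
\sum_{j=0}^l\binom{1/2}{j}\mu^{1-2j}\,\R^{2j}\Psi+O(\mu^{-2l-1})\quad\text{in }H^k . \label{series}
\end{equation}
Thus \emph{the formal series of Ref.~\cite{PP} is the asymptotic expansion of (\ref{main}) to all orders}.

We next construct local solutions in $L^2$. For $b>0$ let
\begin{equation}
\mathcal D_b=\Big\{\|p\|_s<\delta,\ \inf_{|y|\ge\mu}|a(y)|>b\Big\},\qquad
\mathcal K_b=\Big\{p\text{ real},\ \|p\|_s\le\delta/2,\ \inf_{|y|\ge\mu}|a(y)|\ge2b\Big\}.
\end{equation}
By (i), (ii) and Cauchy's estimate, $a(y)$ is Lipschitz in $p$, uniformly for $|y|\ge\mu$. Hence $\mathcal D_b$ contains an $H^s$ neighbourhood of $\mathcal K_b$ of fixed width.

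Because $|w|\le|y|$, we have $\|F\|_0\le\pi^{-1}\|q\|_0\int_{|y|\ge\mu}\|\gamma-1\|_\infty dy$. On $\mathcal D_b$ the part $|y|\le1$ is bounded by (ii). For $|y|\ge1$ we use $|\gamma-1|\le C(|\alpha|^2+|\beta|^2)$ together with
\[
\|\alpha\|_\infty\le C\int\frac{|\hat q(\xi)|}{|y|+|\xi|}\,d\xi+C|y|^{-1/2-2\theta}\|r\|_0 ,
\]
which follows from (\ref{riccati}) and (\ref{E1}), and the same bound for $\beta$. By Hilbert's inequality the right side has norm at most $C\|p\|_0$ in $L^2(|y|\ge1)$. Therefore $F$ is a bounded holomorphic map into $L^2$ on each set $\mathcal D_b\cap\{\|p\|_0<A\}$.

The free evolution moves $p$ by at most $C|t|^{|s|}\|p\|_0$ in $H^s$. Picard iteration thus gives a unique local $L^2$ solution, holomorphic in the data, for a time which is uniform near $\mathcal K_b\cap\{\|p\|_0\le A\}$. The flow commutes with translations, so smooth data give smooth solutions, by the last part of the appendix.

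\section{Linear Problem and Conservation Laws}

Let $\psi$ be a smooth admissible solution. For real $y$ and for $\pm\im z>0$ define
\begin{equation}
B(y)=2U(y)-w(y)M(y),\qquad W(z)=\frac1{2\pi i}\int\frac{B(y)}{y-z}\,dy,\qquad V(z)=W(z)\mp U(z). \label{V}
\end{equation}
A time evolution in the form of a Cauchy integral is familiar from coherent pulse propagation \cite{AKN}. The present $V$ is a summed version of the formal matrix of Ref.~\cite{Pashaev}.

By (iii), $B-(y-w)\sigma_3=2Q-w(M-\sigma_3)$ is $O(1/y)$ in every $H^k$. Analyticity in $\Sigma$ makes its $y$ derivative $O(1/y^2)$. On bounded intervals it is H\"older continuous with exponent $1/2$. Hence $W$ and $W_x$ are continuous in each closed half-plane and tend to zero as $z\to\infty$, uniformly in $x$ and locally uniformly in $t$.

From $M_x=[U(y),M]$ we get
\[
B_x-[U(z),B]=2Q_x+\tfrac12(y-z)[\sigma_3,B].
\]
Divide by $2\pi i(y-z)$ and integrate. The first term gives $\pm Q_x$, which cancels the contribution of $\mp U$ to $V_x$. There remains
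\begin{equation}
V_x-[U,V]=\frac1{4\pi i}\pv\int[\sigma_3,B]\,dy=U_t ,
\end{equation}
where the last equality is exactly (\ref{main}). So $\Phi_t=V\Phi$ is compatible with (\ref{ZS}).

Combining the two linear equations gives $(\partial_t\pm\partial_x)\Phi=W\Phi$. Their common solutions are therefore
\begin{equation}
\Phi(x,t)=N(x,t;z)\,\Phi(x\mp t,0),\qquad (\partial_t\pm\partial_x)N=WN,\qquad N(x,0;z)=I . \label{N}
\end{equation}
The matrix $N$ is obtained by integrating a linear equation along a light ray. It is analytic in each half-plane, continuous up to the real axis, and tends to $I$ as $z\to\infty$. Its determinant is one, since $W$ is traceless.

As $|x|\to\infty$, Eq.~(\ref{plemelj}) shows that $N\to\exp[t(\pm z-\Omega)\sigma_3/2]$ for non-real $z$. Comparing asymptotics, we see that (\ref{N}) carries the initial Jost solutions into $e^{-t\Omega/2}f_1(t)$ and $e^{t\Omega/2}f_2(t)$. Consequently
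\begin{equation}
a(z,t)=a(z,0),\qquad M(x,t;z)=N\,M_0(x\mp t;z)\,N^{-1}, \label{evolve}
\end{equation}
where the subscript $0$ refers to the initial data. By continuity this also holds on both sides of the cuts. At a non-real zero $z_0$ of $a$ we have $f_1=\Gamma f_2$, and the norming constant evolves as
\begin{equation}
\Gamma(t)=\Gamma(0)\,e^{t\Omega(z_0)} . \label{norming}
\end{equation}

The conservation of $a$ passes to $L^2$ solutions by approximation. For these, (\ref{riccati}) gives $y\beta\to r$ in $L^2$, so
\begin{equation}
\lim_{y\to+\infty}y\ln a(y)=-\epsilon\|\psi\|_0^2 \label{mass}
\end{equation}
and the mass is conserved. Next, following Refs.~\cite{KVZ,KT}, we multiply (\ref{loga}) by $y^{2s}$ and integrate. Since $2s-4\theta<-1$ and
\begin{equation}
\int_1^\infty\frac{y^{2s+1}}{y^2+\xi^2}\,dy\asymp(1+\xi^2)^s , \label{weight}
\end{equation}
the conserved quantity $-\epsilon\int_1^\infty y^{2s}\ln|a(y)|\,dy$ is comparable to $\|\psi\|_s^2$ when $\delta$ is small. By continuity in time, $\|\psi(t)\|_s\le C\|\psi_0\|_s$ provided $\|\psi_0\|_s$ is a sufficiently small multiple of $\delta$, which we arrange by scaling. The orbit then stays in one set $\mathcal K_b$ with fixed mass, and the local construction can be repeated indefinitely.

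In summary, \emph{every admissible $\psi_0\in L^2$ has a unique global admissible solution in $C(\mathbb R;L^2)$, which is smooth if $\psi_0$ is}. The coefficients in the expansion of $\ln a$ are the NLS Hamiltonians \cite{FT}, so smooth solutions conserve all of them. In particular, the mass and the NLS energy bound $\|\psi(t)\|_1$ for all time. They therefore also bound the Fisher information $\int\rho_x^2/\rho\,dx\le4\|\psi_x\|_0^2$ of the density $\rho=|\psi|^2$.

\section{A Nonlinear d'Alembert Formula}

Denote boundary values on the real axis by subscripts $\pm$, and fix a point $x_0$. For real $y$ the matrices
\[
\Phi_\pm(x,t)=N_\pm(x,t;y)\,T_0(x\mp t,x_0;y)
\]
solve $\partial_t\Phi_\pm=V_\pm\Phi_\pm$ with the same initial value. From (\ref{V}) we have $V_+-V_-=B-2U=-wM$, and from (\ref{evolve}) we have $M\Phi_-=\Phi_-M_0(x_0)$ on the cuts. It follows that $\Phi_-e^{-twM_0(x_0)}$ solves the same initial value problem as $\Phi_+$, so the two are equal. Choosing $x_0=x-t$ we obtain
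\begin{equation}
N_+=N_-J,\qquad J(x,t;y)=T_0(x+t,x-t;y)\,\exp\big[-t\,w(y)M_0(x-t;y)\big]. \label{J}
\end{equation}
The exponential is $I$ for $|y|<\mu$, and equals $\cosh tw-M_0\sinh tw$ on the cuts.

The jump matrix $J$ involves the initial data only. If $N'$ is another sectionally analytic matrix with this jump, continuous up to the axis and normalized at infinity, then $N'N^{-1}$ is entire and equals $I$ by Liouville's theorem.

We have shown that \emph{for smooth admissible data and all $x,t$, the Riemann--Hilbert problem (\ref{J}) with $N(\infty)=I$ has exactly one solution, and}
\begin{equation}
M(x,t;y)=N_+\,M_0(x-t;y)\,N_+^{-1},\qquad \psi(x,t)=\tfrac12\lim_{y\to\infty}y\,M_{12}(x,t;y). \label{dal}
\end{equation}

For $\mu=0$ and weak fields, these formulas move the positive momenta to the right and the negative ones to the left, as in d'Alembert's solution. In general each factor of $J$ grows exponentially with $y$, but the growth cancels. Indeed, (\ref{TP}) gives
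\begin{equation}
J=P(x+t)\,\exp\big[t(y-w)\sigma_3+D(x+t,x-t)\big]\,P(x-t)^{-1},\qquad |y|\ge1 , \label{JP}
\end{equation}
and $y-w=O(1/y)$. This cancellation reflects the finite speed of light, and it is the key to the next section.

\section{Global Solutions for Rough Data}

We now solve (\ref{J}) directly for complex data $p\in\mathcal D_b$. Let $\mathcal C$ be the space of functions of $y$ which vanish at infinity and are H\"older continuous with exponent $\theta$ in the distance $|y-y'|/\sqrt{(1+y^2)(1+y'^2)}$. Let $X=L^2(\mathbb R^2,(1+|y|)^{2\theta}dx\,dy)$, and let $\mathcal Z$ consist of the continuous matrix functions $f(x,y)$ with
\begin{equation}
\|f\|_{\mathcal Z}=\sup_x\|f(x,\cdot)\|_{\mathcal C}+\|f^\od\|_X<\infty .
\end{equation}
No integrability is required of the diagonal entries. Each term in an off-diagonal entry of a product contains an off-diagonal factor, so $\|ff'\|_{\mathcal Z}\le C\|f\|_{\mathcal Z}\|f'\|_{\mathcal Z}$.

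Let $C_\pm$ be the boundary values of the Cauchy integral in $y$, so that $C_+-C_-=1$. They are bounded on $\mathcal C$ by the Plemelj--Privalov theorem, applied after mapping the line to a circle \cite{Mus}. They are bounded on $X$ because $(1+|y|)^{2\theta}$ is an $A_2$ weight for $0<2\theta<1$ \cite{HMW}. Hence they are bounded on $\mathcal Z$.

The basic estimate is
\begin{equation}
\|J-I\|_{\mathcal Z}\le C\|p\|_s+C_{\mu,b}|t|,\qquad p\in\mathcal D_b,\quad|t|\le1 , \label{key}
\end{equation}
where $C$ depends only on $s$. We check it on two overlapping ranges of $y$.

For $|y|\ge2$ we use (\ref{JP}), which continues analytically to the disc $|z-y|\le|y|/4$. There (\ref{E1}) gives $|J-I|\le C(\|p\|_s+|t|)|y|^{-\theta}$. By Cauchy's estimate, $\partial_yJ$ obeys the same bound with $|y|^{-1-\theta}$. This is the required H\"older bound in the variable $1/y$. Moreover $|J^\od|$ is at most a constant times the sum of $|\alpha|+|\beta|$ at the points $x\pm t$. By (\ref{E1}) and (\ref{weight}), its norm in $X$ is $O(\|p\|_s)$.

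For $|y|\le3$ we use (\ref{J}). By (ii) and Cauchy's estimate, the factor $T_0$ differs from $I$ by $O(\|p\|_s+|t|)$ in both parts of the norm. On the cuts, $M_0$, $\partial_yM_0$ and $\|M_0^\od\|_0$ are bounded in terms of $\mu$ and $b$. The function $w$ is H\"older continuous with exponent $1/2>\theta$ and vanishes at $\pm\mu$. So the second factor differs from $I$ by at most $C_{\mu,b}|t|$, which proves (\ref{key}).

Choose $0<\tau\le1$ with $C_{\mu,b}\tau\le\delta$. For $|t|\le\tau$ the usual singular integral equations \cite{BC},
\begin{equation}
N_\pm=I+C_\pm\big[N_-(J-I)\big], \label{sie}
\end{equation}
are solved by a Neumann series in $I+\mathcal Z$. The solution is holomorphic in $p$, and $N_\pm-I$ and $N_+^{-1}-I$ have norm $O(\delta)$.

It remains to recover the field, since the limit in (\ref{dal}) need not exist pointwise. Let $Y=L^2(\mathbb R\times(1,\infty),y^{2s+1}dx\,dy)$, and consider the map $\mathcal G(p)=(g,h)\in Y\times Y$. By (\ref{E1}) it is holomorphic, and
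\[
\mathcal G(p)=\mathcal G_1p+O(\|p\|_s^3),\qquad \mathcal G_1p=\big((y-\partial_x)^{-1}q,\,(y+\partial_x)^{-1}r\big).
\]
By (\ref{weight}), $\|\mathcal G_1p\|\asymp\|p\|_s$. So $\mathcal G_1$ has the bounded left inverse $\Pi=(\mathcal G_1^*\mathcal G_1)^{-1}\mathcal G_1^*$. By the inverse function theorem, $\Pi\mathcal G$ is biholomorphic near the origin of $H^s\times H^s$, on a neighbourhood depending only on $s$.

Now read off $(g^t,h^t)$ from the off-diagonal entries of $N_+M_0(x-t)N_+^{-1}$. This pair is holomorphic in $p$ and has norm $O(\delta)$ in $Y\times Y$. For small $\delta$ we may thus define
\begin{equation}
S_tp=(\Pi\mathcal G)^{-1}\,\Pi\,(g^t,h^t),\qquad p\in\mathcal D_b,\quad|t|\le\tau .
\end{equation}
The maps $S_t$ are holomorphic and uniformly bounded in $H^s$, and they commute with translations. For smooth real data, the uniqueness in Sect.~5 gives $(g^t,h^t)=\mathcal G(p(t))$. The a priori bound of Sect.~4 keeps $p(t)$ small, so $S_tp=p(t)$ is the true solution.

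By Cauchy's estimate the $S_t$ are uniformly Lipschitz near $\mathcal K_b$. Thus for any real $p\in\mathcal K_b$ the curve $S_tp$ is a uniform limit of smooth solutions. It is continuous in $t$ and inherits the conservation of $a$ and the a priori bound. The map $p\mapsto(S_tp)_{|t|\le\tau}$ is holomorphic into the bounded curves and takes real data into the closed subspace of continuous curves. It is therefore real-analytic into that subspace.

The orbit of a suitably rescaled admissible datum remains in one $\mathcal K_b$, so we can iterate with the fixed step $\tau$. Finally, the last part of the appendix transfers all these properties to every higher Sobolev index. This proves the main result:

\medskip\noindent
\emph{For every $s>-1/2$, the flow of (\ref{main}) on smooth admissible data extends uniquely to a global continuous flow $S_t$ on $\mathcal O^s$, which conserves $a(z)$. For each $t_0>0$ the map from the data to the solution is real-analytic from $\mathcal O^s$ to $C([-t_0,t_0];H^s)$.}
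\medskip

To see that the range of $s$ is optimal, we apply Bourgain's test \cite{Bourgain} to the cubic term. Put $\gamma-1\simeq2gh$ in (\ref{F}), and let the factors $\psi,\bar\psi,\psi$ carry momenta $\xi_1,-\xi_2,\xi_3$, with sum $\xi$. By (\ref{root}) the cubic symbol is
\[
-\frac{2\epsilon}\pi\int\frac{w(y)\,dy}{(y-i\xi)(y-i\xi_2)(y-i\xi_3)}=-2\epsilon\,\omega[\xi,\xi_2,\xi_3],
\]
a second divided difference. Symmetrized in $\xi_1$ and $\xi_3$, it becomes $-\epsilon\Delta/[(\xi_1-\xi)(\xi_3-\xi)]$, where $\Delta=\omega(\xi)-\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)$. The cubic part of $e^{it\omega}\hat\psi(\xi,t)$ is then
\begin{equation}
\frac\epsilon{2\pi}\iint\frac{e^{it\Delta}-1}{(\xi_1-\xi)(\xi_3-\xi)}\,\hat\psi_0(\xi_1)\overline{\hat\psi_0(\xi_2)}\,\hat\psi_0(\xi_3)\,d\xi_1d\xi_3 . \label{cubic}
\end{equation}

Let $\hat\psi_0$ be the indicator function of $[n,4n]$, so that $\|\psi_0\|_s\asymp n^{s+1/2}$. For $-n\le\xi\le0$ the denominator is positive, and both it and the area of integration are of order $n^2$. Also $\Delta=\omega(\xi)-\xi+O(1/n)$. The modulus of (\ref{cubic}) is therefore at least a fixed multiple of $1-\cos t(\omega(\xi)-\xi)$, up to an error $O(1/n)$.

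Fix $t\ne0$. For $s<-1/2$ the cubic term stays away from zero in $H^s$, while the data tend to zero. For $s=-1/2$ its norm is at least of order $\sqrt{\ln n}$, while the data stay bounded. Hence \emph{for $s\le-1/2$ the flow has no $C^3$ extension to an $H^s$ neighbourhood of the origin}.

\section{Solitons and the Critical Mass}

Let us determine which data are admissible. For $\re z>0$ and $u=e^{-zx/2}f_1$, Eq.~(\ref{ZS}) gives $(|u_1|^2+\epsilon|u_2|^2)_x=-2\epsilon\re z\,|u_2|^2$, whence
\begin{equation}
|a(z)|^2=1-2\epsilon\re z\int|u_2|^2dx .
\end{equation}
In the defocusing case $|a|\ge1$, first for smooth data and then by continuity for all data. So $\mathcal O^s=H^s$.

In the focusing case $|a|\le1$. If $a(z_0)=0$ with $\re z_0>0$, the Schwarz lemma gives $|a(y)|\le|y-z_0|/|y+\bar z_0|$. Then (\ref{mass}) implies $\|\psi\|_0^2\ge2\re z_0$, so all data of mass below $2\mu$ are admissible. Furthermore, multiplying $\psi$ by $e^{i\xi_0x}$ shifts the zeros of $a$ by $i\xi_0$. The zeros are countable, so the product is admissible for all but countably many $\xi_0$. Thus $\mathcal O^s$ is dense.

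The solitons show what happens on the cut. For $\psi=\eta\,\mathrm{sech}(\eta x)e^{i\xi_0x}$, which has mass $2\eta$, the function $a$ vanishes at $\eta+i\xi_0$, and (\ref{ghg}) is solved by
\[
g=\frac\psi2\left[\frac{1-\tanh\eta x}{y-i\xi_0-\eta}+\frac{1+\tanh\eta x}{y-i\xi_0+\eta}\right],\qquad
\gamma=1+\frac{2|\psi|^2}{(y-i\xi_0)^2-\eta^2}.
\]
Inserting this in (\ref{main}) and using (\ref{root}), we obtain the exact solution
\begin{equation}
\psi=\eta\,\mathrm{sech}\big(\eta(x-vt)\big)\,e^{i(\xi_0x-\nu t)},\qquad \nu+i\eta v=\sqrt{\mu^2+(\xi_0+i\eta)^2}.
\end{equation}
If we write $\xi_0+i\eta=\mu\sinh(\chi+i\vartheta)$ with $0<\vartheta<\pi/2$, then $v=\tanh\chi$. Every soliton is slower than light. For $\eta>\mu$, however, the velocity tends to $\pm\sqrt{1-\mu^2/\eta^2}$ as $\xi_0\to\pm0$. An arbitrarily small push sends a heavy soliton off at finite speed in either direction.

This discontinuity is general. Suppose $\psi_0\in H^s$ has $a(y_0)=0$ with $y_0>\mu$. By Hurwitz's theorem its smooth approximations have zeros tending to $y_0$. After small boosts we obtain two sequences of smooth admissible data converging to $\psi_0$, with zeros approaching $y_0$ from above and from below. By (\ref{norming}), their norming constants at time $t$ tend to $\Gamma(0)e^{\pm tw(y_0)}$. These numbers differ for $t\ne0$. Since the Jost solutions are continuous in $z$ and $p$, the two sequences of solutions cannot have a common limit in $H^s$. Lastly, data with $a(\mu)=0$ are limits, under dilation, of data of the kind just considered.

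We conclude that \emph{all defocusing data are admissible. In the focusing case $\mathcal O^s$ is open and dense, and for $t\ne0$ the map $S_t$ has no continuous extension to any larger open set. All data with $\int|\psi|^2dx<2mc$ are admissible, and this constant is the best possible.}

\section{The Light Cone and the Nonrelativistic Limit}

Let $\psi_0$ be smooth and admissible, and suppose it vanishes for $x\ge0$. On that half-line (\ref{ghg}) gives $M_0=\sigma_3+e^{-|y|x}K(y)$. The matrix $K$ is strictly lower triangular for $y\ge\mu$ and strictly upper triangular for $y\le-\mu$. Since $\psi_0(0)=0$, (iii) shows that $K=O(y^{-2})$, and the same holds for its continuation to large $z\in\Sigma$.

For $x\ge|t|$ the transfer matrix in (\ref{J}) is $e^{ty\sigma_3}$. Put $\tilde N=N\exp[-t(\pm z-\Omega)\sigma_3/2]$. This matrix has no jump for $|y|<\mu$, while on the cuts its jump is
\begin{equation}
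\tilde J=I-K(y)\,e^{-|y|x}\sinh\big(tw(y)\big).
\end{equation}
Writing $|y|=\mu\cosh\chi$, one sees that $|y|x-|tw|\ge\mu\sqrt{x^2-t^2}$. Hence the $L^1$ and $L^\infty$ norms of $\tilde J-I$ are at most $Ce^{-\mu\sqrt{x^2-t^2}}$, with $C$ independent of $x$ and $t$.

The matrix $\tilde N$ satisfies (\ref{sie}) with $\tilde J$ in place of $J$. When $x^2-t^2$ is large, the $L^2$ boundedness of $C_-$ gives $\|\tilde N_--I\|_{L^2}\le C\|\tilde J-I\|_{L^2}$. Expanding (\ref{evolve}) along a non-real ray in $\Sigma$, we find
\[
\psi(x,t)=\frac1{2\pi i}\int\big[\tilde N_-(\tilde J-I)\big]_{12}\,dy ,
\]
which is then $O(e^{-\mu\sqrt{x^2-t^2}})$. When $x^2-t^2$ is bounded, we use instead the uniform $H^1$ bound of Sect.~4. Thus, \emph{for smooth admissible data of any size which vanish for $x\ge0$, one has for all times}
\begin{equation}
|\psi(x,t)|\le C\,e^{-\mu\sqrt{x^2-t^2}},\qquad x\ge|t| .
\end{equation}
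The nonlinear field extends beyond the light cone only by a tail on the scale of the Compton wavelength.

Finally we restore the original time variable and put $\varphi=e^{imc^2t}\psi$, so that
\begin{equation}
i\varphi_t=c\Big(\sqrt{\mu^2-\partial_x^2}-\mu\Big)\varphi+cF(\varphi). \label{nr}
\end{equation}
Fix an integer $k\ge1$ and data in $H^{k+4}$. They are admissible once $2mc$ exceeds their mass. Let $\varphi^\infty\in C(\mathbb R;H^{k+4})$ be the global solution, with the same data, of
\[
i\varphi^\infty_t+\frac1{2m}\varphi^\infty_{xx}+\frac\epsilon m|\varphi^\infty|^2\varphi^\infty=0 .
\]
By (\ref{series}) with $l=1$, it satisfies (\ref{nr}) up to an error $O(c^{-2})$ in $H^k$ on bounded time intervals.

On any complex ball in $H^k$, and for large $c$, (iii) gives $\|cF\|_k\le Cc\int_\mu^\infty y^{-2}dy=C/m$. By Cauchy's estimate, $cF$ is Lipschitz on bounded sets uniformly in $c$. The linear flow is unitary, so Gronwall's inequality applies as long as $\|\varphi-\varphi^\infty\|_k\le1$. For large $c$ it yields, \emph{for every $t_0>0$,}
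\begin{equation}
\sup_{|t|\le t_0}\|\varphi(t)-\varphi^\infty(t)\|_k\le C(t_0)\,c^{-2}.
\end{equation}

\section{Summary}

We have turned the formal semi-relativistic NLS equation of Ref.~\cite{PP} into an exact evolution equation, and reduced its Cauchy problem to one matrix factorization built from the initial data. The factorization gives global solutions with analytic dependence on the data throughout the subcritical range $s>-1/2$. It also confines the solutions to the light cone up to an exponential tail.

In the focusing case the branch point produces an effect which is absent at every finite order in $1/c^2$. The flow is analytic below the mass $2mc$, and above it there are data at which it is discontinuous.

For $s<0$ our solutions are defined, as in Ref.~\cite{HKV}, as limits of smooth ones. For $s\le-1/2$ we have excluded smooth dependence on the data, but not mere continuity. The periodic problem and the long-time asymptotics remain to be studied.

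\section*{Appendix A: Estimates for the Spectral Problem}

We use throughout two consequences of Cauchy's formula. A bounded holomorphic map between Banach spaces is Lipschitz at a fixed distance from the boundary of its domain. A locally bounded map into a function space is holomorphic if its pointwise values, or its integrals against test functions, are holomorphic.

\emph{Large spectral parameter.} Put $\|f\|_{\nu,z}^2=\int(|z|^2+\xi^2)^\nu|\hat f|^2d\xi$. Since $s+1>1/2$, functions in $H^{s+1}$ are bounded and multiply $H^\nu$ for $|\nu|\le s+1$. Rescaling these facts gives
\[
\|f\|_\infty\le C|z|^{-\theta}\|f\|_{s+1,z},\qquad
\|fu\|_{\nu,z}\le C|z|^{-\theta}\|f\|_{s+1,z}\|u\|_{\nu,z}.
\]
For $z\in\Sigma$ we also have $\|(z\pm\partial_x)^{-1}u\|_{s+1,z}\le C\|u\|_{s,z}\le C\|u\|_s$. So (\ref{riccati}) is solved by contraction, holomorphically in $z$ and $p$, with
\begin{equation}
\|\alpha\|_{s+1,z}\le C\|p\|_s,\qquad \|\alpha-(z-\partial_x)^{-1}q\|_{s+1,z}\le C|z|^{-2\theta}\|p\|_s^3 , \label{A1}
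\end{equation}
and similarly for $\beta$. The product estimate gives the same bounds for $g$ and $h$. Since $\|f\|_0\le|z|^{-1-s}\|f\|_{s+1,z}$, the first two bounds in (\ref{E1}) follow.

Indicator functions of intervals are uniformly bounded multipliers on $H^{-s}$, because $0<-s<1/2$ \cite{Strichartz}. By duality,
\[
\Big|\int_{x_2}^{x_1}qf\,dx\Big|\le C\|q\|_{s,z}\|f\|_{-s,z}\le C|z|^{-2\theta}\|q\|_s\|f\|_{s+1,z}.
\]
By density the integral is continuous in its endpoints, including $\pm\infty$. With (\ref{A1}), this gives the bound on $D$ and also (\ref{loga}), and so proves (i).

For (iii), apply the contraction argument in the algebra $H^k$, where $(z\pm\partial_x)^{-1}$ has norm $O(1/|z|)$. This gives $\alpha,\beta=O(1/|z|)$ and $\gamma-1=O(|z|^{-2})$. Iterating $\alpha=z^{-1}(q+\alpha_x+r\alpha^2)$ and its partner yields expansions in $1/z$, at the cost of one derivative per order. The coefficients for $g$ and $h$ are then fixed by (\ref{resolvent}).

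\emph{Bounded spectral parameter.} Let $G(x)=P(x)e^{D(x,-\infty)}$, evaluated at $z=1$. By (i), both $\|G-I\|_\infty$ and $\|G^\od\|_0$ are $O(\|p\|_s)$, and $G$ has diagonal limits at $\pm\infty$. The substitution $\Phi=G\tilde\Phi$ turns (\ref{ZS}) into
\begin{equation}
\tilde\Phi_x=\Big[\frac z2\sigma_3+\frac{z-1}2\big(G^{-1}\sigma_3G-\sigma_3\big)\Big]\tilde\Phi . \label{gauge}
\end{equation}
The new potential is bounded. Its off-diagonal part is in $L^2$, and its diagonal part, a multiple of $\alpha\beta/(1-\alpha\beta)$, is in $L^1$. For $|z|\le4$ all these norms are $O(\|p\|_s)$.

The transfer matrix of (\ref{gauge}) over $[x-t,x+t]$ is therefore $I+O(t)$. Its off-diagonal part is bounded by a constant times the integral of the off-diagonal potential over that interval, and so is $O(t)$ in $L^2$. Multiplying by $G(x+t)$ and $G(x-t)^{-1}$ proves the first claim in (ii).

A further bounded diagonal transformation removes the diagonal potential and leaves a system (\ref{ZS}) with $\tilde q,\tilde r\in L^2$. For $\re z>0$ its first Jost solution $e^{zx/2}(u_1,u_2)^T$ satisfies the Volterra equations
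\[
u_1=1+\int_{-\infty}^x\tilde q\,u_2\,dx',\qquad u_2=-(z+\partial_x)^{-1}(\tilde r\,u_1).
\]
Iteration converges and gives $|u_1|\le\exp(\|\tilde q\|_0\|\tilde r\|_0/\re z)$, and hence a bound for $u_2$ in $L^2\cap L^\infty$. The second solution, and the case $\re z<0$, are treated in the same way.

Undoing the transformations and normalizing at infinity defines $f_1$ and $f_2$ holomorphically in $(z,p)$. They agree with the usual Jost solutions for smooth $p$. The entries of $aM$ are sums of products of their components, and each off-diagonal entry has a factor in $L^2$. This completes the proof of (ii). The function $a(\gamma-1)$ also has such a factor, so for smooth $p$, differentiating (\ref{ghg}) shows that $M-\sigma_3$ is analytic in $z$ with values in every $H^k$, wherever $a\ne0$.

\emph{Higher regularity.} Let $S$ be a bounded holomorphic map into $H^\sigma$, defined on an $H^\sigma$ neighbourhood of fixed width of a translation invariant set. Suppose it commutes with the translations $\tau_\ell$. On the neighbourhood of half that width,
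\[
\|\tau_\ell Sp-Sp\|_\sigma\le C\|\tau_\ell p-p\|_\sigma .
\]
This follows from Cauchy's estimate when the right side is small, and from boundedness otherwise. For $0<\nu<1$ one has
\[
\|f\|_{\sigma+\nu}^2\asymp\|f\|_\sigma^2+\int\|\tau_\ell f-f\|_\sigma^2\,|\ell|^{-1-2\nu}d\ell ,
\]
so $\|Sp\|_{\sigma+\nu}\le C(1+\|p\|_{\sigma+\nu})$. Thus $S$ is also holomorphic in $H^{\sigma+\nu}$, and the argument can be repeated on bounded subsets of that space.

Applied to the local $L^2$ flow and to $F$, this shows that smooth data give smooth solutions. Applied to $S_t$, it gives holomorphy and Lipschitz bounds in every higher Sobolev space, uniformly for $|t|\le\tau$. Continuity in time then follows from the density of smooth data.

\end{document}
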